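\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\EE}{{\mathbb E}}

\begin{document}

\begin{center}
{\large\bf Exact Green functions and momentum conservation\\
on Lie-algebra non-commutative space-times}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{center}
{\bf ABSTRACT}
\end{center}

\begin{quote}
We construct the Euclidean $\lambda\Phi^4$ theory on an arbitrary Lie-algebra
non-commutative space-time non-perturbatively, at weak coupling and in infinite
volume, with its non-planar sector included. The propagator is required to decay
at large momentum and to give a finite one-loop tadpole. The Green functions are
the Borel sums of their Feynman series. For $\kappa$-Minkowski space-time we
determine how the conservation rules previously found at tree level and at one
loop appear in the exact theory. Energy is conserved. Each connected $N$-point
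function is the sum of $(N-1)!$ terms, one for each cyclic ordering of the
coproduct, and of a remainder that violates momentum conservation. The former
have convergent perturbation series. The remainder is present even in the
propagator, but it dies out at large distance from the spatial origin.
\end{quote}

\newpage

Field theories on non-commutative space-times offer a setting in which one can
ask what becomes of the familiar conservation laws when geometry is quantized.
For canonical non-commutativity, $[x_\mu,x_\nu]=i\theta_{\mu\nu}$, the
interaction vertices acquire phases and momentum is conserved as usual. For
Lie-algebra non-commutativity,
\begin{equation}
[x_\mu,x_\nu]=iC^\beta_{\mu\nu}x_\beta ~,
\label{lie}
\end{equation}
momenta take values in a non-abelian group and their sum depends on their order.
The best known example is $\kappa$-Minkowski space-time~\cite{majrue}, with
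$[x_m,x_0]=ix_m/\kappa$ and $[x_m,x_l]=0$.

Amelino-Camelia and Arzano~\cite{aa} studied $\lambda\Phi^4$ theory on
$\kappa$-Minkowski starting from a generating functional. At first order in
$\lambda$ they found that the vertex is symmetric under exchange of particles,
being a sum over all orderings of the deformed conservation rule. They also found
that non-planar diagrams make momentum conservation along the propagator
``fuzzy''. They left open the construction of the full theory and the fate of
this effect in it.

The one-loop theory is by now well understood. Grosse and Wohlgenannt~\cite{gw}
related its non-planar terms to UV/IR mixing. Poulain and Wallet~\cite{pw}
computed two- and four-point functions for $\kappa$-Poincar\'e invariant actions.
Hersent~\cite{hersent} tied the one-loop divergences, for a general Lie algebra,
to the integral of the propagator. Hersent and Mercati~\cite{hm} traced the loss
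of deformed covariance to the non-planar terms, and studied a different, braided,
quantization that avoids them. For other space-times there are all-order
finiteness results for gauge models on ${\mathbb R}^3_\lambda$~\cite{gjw} and a
construction of the two-dimensional Grosse--Wulkenhaar model~\cite{wang}. We
know of no earlier construction of the interacting functional integral on
$\kappa$-Minkowski, and of no result on its conservation rules at finite
coupling.

Here we supply both, for the quantization of Ref.~\cite{aa} in Euclidean
signature. We use the loop vertex expansion of Rivasseau~\cite{riv} and Magnen
and Rivasseau~\cite{mr}. The new ingredient is an estimate, Eq.~(\ref{key})
below, that bounds diagrams of any topology uniformly in the volume. It does not
use locality, translation invariance or cyclicity of the space-time integral,
none of which is available on $\kappa$-Minkowski.

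\bigskip

We begin with the star product. Let $\cG$ be the momentum group of (\ref{lie}),
a Lie group of any dimension, so that plane waves multiply as $E_pE_q=E_{pq}$.
Let $dp$ be a left Haar measure and $\Delta$ the modular function,
$d(p^{-1})=\Delta(p)^{-1}dp$. For fields $\Phi=\int dp\,\phi(p)E_p$ the product
and the adjoint read
\begin{align}
(\phi\star\psi)(p)&=\int dq\,\phi(q)\psi(q^{-1}p)
=\int dq\,\Delta(q)^{-1}\phi(pq^{-1})\psi(q) ~,
\label{star}\\
\phi^\dagger(p)&=\Delta(p)^{-1}\,\overline{\phi(p^{-1})} ~.
\end{align}
With factors of $2\pi$ absorbed, the space-time integral of $\Phi$ is $\phi(1)$.
The integral of $\Phi^\dagger\Psi$ is then
$\langle\phi,\psi\rangle=\int dp\,\bar\phi\psi$. We consider a real field,
$\phi^\dagger=\phi$, with action
\begin{equation}
S=\frac12\int dp\,\frac{|\phi(p)|^2}{D(p)}
+\frac{\lambda}{24}\int dp\,\Delta(p)^\eta\,|(\phi\star\phi)(p)|^2 ~.
\label{action}
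\end{equation}
The propagator $D(p)=D(p^{-1})\ge0$ is continuous. For $\eta=0$ the interaction
is the integral of $\Phi^4$. The real parameter $\eta$ allows for an ambiguity of
measure of the kind noted in Ref.~\cite{aa}: it corresponds to using
$\Delta^{-\eta}dp$ in the Fourier expansion of $\Phi^2$ and in Parseval's
formula. The value $\eta=1/2$ gives the measure invariant under the antipode
$p\to p^{-1}$. The conservation rule at the vertex does not depend on $\eta$.

Introduce
\begin{equation}
c=\Big(\frac{2D}{1+\Delta}\Big)^{1/2},\qquad
b=\Delta^{\eta/2}c ~,\qquad \tilde b=\Delta^{-\eta/2}c ~,
\end{equation}
and the two constants
\begin{equation}
s=\max\big(\|b\|_\infty^2,\|\tilde b\|_\infty^2\big),\qquad
T=\|b\|_2^2+\|\Delta^{-1/2}b\|_2^2=\int dp\,(\Delta^\eta+\Delta^{1-\eta})\,c^2 .
\end{equation}
Our assumption throughout is that
\begin{equation}
b \mbox{ and } \tilde b \mbox{ vanish at infinity, and } T<\infty ~.
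\label{hyp}
\end{equation}
The two terms of $T$ are planar one-loop tadpoles, so without counterterms
$T<\infty$ is already needed at first order. For $\eta=0$ one has
$T=2\int dp\,D$, and (\ref{hyp}) holds for every integrable $D$ that vanishes at
infinity. It is automatic for compact $\cG$, as in the space-time that arises in
three-dimensional gravity~\cite{fl}.

For $\kappa$-Minkowski, with $E_p=e^{i\vec p\cdot\vec x}e^{ip_0x_0}$,
\begin{equation}
pq=(p_0+q_0,\ \vec p+e^{p_0/\kappa}\vec q\,),\quad
p^{-1}=(-p_0,-e^{-p_0/\kappa}\vec p\,),\quad
\Delta=e^{-3p_0/\kappa},
\label{group}
\end{equation}
and $dp=\Delta\,d^4p$. The Euclidean mass Casimir is
${\mathcal C}=4\kappa^2\sinh^2(p_0/2\kappa)+\vec q^{\,2}$, where now
$\vec q=e^{-p_0/2\kappa}\vec p$ and $dp=\Delta^{1/2}dp_0\,d^3q$. Suppose that
$D\le{\rm const}\,(\kappa^2+{\mathcal C})^{-\nu}$ with $\nu>3/2$. Then
$\int d^3q\,D\le{\rm const}\,e^{(3/2-\nu)|p_0|/\kappa}$, and (\ref{hyp}) holds in
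the following two cases.

The first is $\eta=0$ and $\nu>3$. When $D$ is a function of ${\mathcal C}$ these
are $\kappa$-Poincar\'e invariant actions in the sense of Ref.~\cite{pw}. The
second is $\eta=1/2$ and $\nu>3/2$, because then $T\le4\int dp_0\,d^3q\,D$,
$b^2\le D$ and
$\tilde b^2\le2\Delta^{-1/2}D\le{\rm const}\,(\kappa^2+{\mathcal C})^{3/2-\nu}$.
The second case includes the much used kinetic operator~\cite{pw}
\begin{equation}
D^{-1}={\mathcal C}+\frac{{\mathcal C}^2}{4\kappa^2}+m^2 ~,\qquad m>0 ~,
\label{kg}
\end{equation}
in four dimensions and with no ultraviolet cutoff.

To define the functional integral we put $\phi=c\,h$. Since
$c(p^{-1})=\Delta(p)^{1/2}c(p)$, reality becomes
$h(p^{-1})=\Delta(p)^{1/2}\overline{h(p)}$. The measure $|h|^2dp$ is then
invariant under inversion, so the kinetic term equals $\frac12\|h\|_2^2$. Divide
a compact region of $\cG$ into finitely many cells $B$, permuted by inversion.
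Restrict $h$ to combinations of the functions $\Delta^{-1/4}1_B$, and expand
$h=\sum\xi_\alpha h_\alpha$ with real $\xi_\alpha$ in an orthonormal basis that
obeys the reality condition. Multiplication by $\Delta^{\eta/2}$ respects the
star product, so
\begin{equation}
S=\frac12\sum\xi_\alpha^2+\frac{\lambda}{24}\sum
t_{\alpha\beta\gamma\delta}\,\xi_\alpha\xi_\beta\xi_\gamma\xi_\delta ~,\qquad
t_{\alpha\beta\gamma\delta}=\langle u_\alpha\star u_\beta,
u_\gamma\star u_\delta\rangle ~,
\label{finite}
\end{equation}
where $u_\alpha=bh_\alpha$ and $u_\alpha^\dagger=\tilde bh_\alpha$. Thus
$e^{-S}d\xi$, once normalized, is a finite-dimensional probability measure. The
size of the cells regulates the space-time volume, and the compact region
regulates large momenta. We remove both regulators by taking any sequence of
partitions such that each compact set is eventually covered and the diameters of
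the cells that meet it tend to zero. With
\begin{equation}
\lambda_0=\frac{1}{100\,sT}
\end{equation}
we shall prove the following for $0<\lambda<\lambda_0$.

\medskip
\noindent (I) {\it For every $\cG$, the smeared fields $\int dp\,f\phi$,
$f\in C_c^\infty(\cG)$, converge jointly in law and with all their moments. The
limit is a probability measure on distributions, independent of the sequence of
partitions. Its connected Green functions $G_N(p_1,\dots,p_N)$ are symmetric and
are the Borel sums of their Feynman series, in which every diagram converges
after smearing.}

\medskip
\noindent (II) {\it On $\kappa$-Minkowski, $G_N$ is supported on
$\sum_ip_{i,0}=0$, and
\begin{equation}
G_N=\sum_{\pi\in S_{N-1}}
G^{\rm pl}_N(p_{\pi(1)},\dots,p_{\pi(N-1)},p_N)+F_N ~.
\label{split}
\end{equation}
Here $G_N^{\rm pl}(p_1,\dots,p_N)$ is $\delta(p_1\cdots p_N)$ times a locally
integrable function, and is the sum of the convergent series of planar diagrams
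with that order of the legs. If $P$ is the product of $p_1,\dots,p_N$ in any
order, then for every test function $f$}
\begin{equation}
\lim_{|\vec a|\to\infty}F_N\big(f\,e^{i\vec a\cdot\vec P}\big)=0 ~.
\label{far}
\end{equation}

\medskip
\noindent Odd Green functions vanish, and we take $N\ge2$ even. Since
$E_{p_1}\cdots E_{p_N}=e^{i\vec P\cdot\vec x}$ when the energies add up to zero,
the phase in (\ref{far}) evaluates the star product of the $N$ fields at the
point $\vec x=\vec a$. A term proportional to $\delta(P)$ is insensitive to this
phase. Hence $F_N$ contains no such term.

\bigskip

We first establish the estimate on which everything else rests. For a finite
family of operators $J=(J_\alpha)$ write
\begin{equation}
|J|^2=\max\Big(\Big\|\sum J_\alpha^\dagger J_\alpha\Big\|,
\Big\|\sum J_\alpha J_\alpha^\dagger\Big\|\Big) .
\end{equation}
Bessel's inequality, applied to $J_\alpha\psi$ and $J_\alpha^\dagger\psi$, gives
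\begin{equation}
|J|\le\|j\|_2\qquad\mbox{if}\quad J_\alpha=\int dp\,h_\alpha(p)\,j(p)\,U(p),
\quad U(p)\mbox{ unitary.}
\label{bessel}
\end{equation}
By a {\it network} we mean the following. Take $n$ copies of $t$ (the vertices)
and one operator product $J^{(1)}_{\alpha_1}\cdots J^{(N)}_{\alpha_N}$, whose
indices we call external. Pair all $4n+N$ indices by lines, in such a way that
every vertex is connected to some external index. Contract the two indices of each
line with a matrix of norm at most one, which may differ from line to line. We
claim that the resulting operator ${\mathcal A}$ satisfies
\begin{equation}
\|{\mathcal A}\|\le(sT)^n\prod_{i=1}^N|J^{(i)}| ~.
\label{key}
\end{equation}

The proof uses two properties of the vertex. Let $L_\alpha$ and $R_\alpha$ be
left and right star multiplication by $u_\alpha$ on $L^2(\cG)$. The maps sending
$\psi(p)$ to $\psi(q^{-1}p)$ and to $\Delta(q)^{-1/2}\psi(pq^{-1})$ are unitary.
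So (\ref{star}) and (\ref{bessel}) give $|L|\le\|b\|_2$ and
$|R|\le\|\Delta^{-1/2}b\|_2$. Also, the maps $\xi\to\sum\xi_\alpha u_\alpha$ and
$\xi\to\sum\xi_\alpha u_\alpha^\dagger$, for complex $\xi$, have norms at most
$\|b\|_\infty$ and $\|\tilde b\|_\infty$.

Choose an orthonormal basis $v_\rho$ of the span of the products
$u_\gamma\star u_\delta$, and set
$(X_\rho)_{\gamma\delta}=\langle v_\rho,u_\gamma\star u_\delta\rangle$. The
entries of $\sum X_\rho^\dagger X_\rho$ are
$\sum_\gamma\langle L_\gamma u_\beta,L_\gamma u_\delta\rangle$. Those of the
transpose of $\sum X_\rho X_\rho^\dagger$ are
$\sum_\delta\langle R_\delta u_\alpha,R_\delta u_\gamma\rangle$. This gives the
first property,
\begin{equation}
t_{\alpha\beta\gamma\delta}=\sum_\rho\overline{(X_\rho)_{\alpha\beta}}\,
(X_\rho)_{\gamma\delta} ~,\qquad |X|^2\le sT ~.
\label{first}
\end{equation}
Next, for any matrix $M$,
\[
M'_{\alpha\beta}\equiv\sum_{\gamma\delta}t_{\alpha\beta\gamma\delta}
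M_{\gamma\delta}=\Big\langle u_\beta,\Big(\sum_{\gamma\delta}
M_{\gamma\delta}R_\delta R_\gamma\Big)u_\alpha^\dagger\Big\rangle .
\]
The operator in parentheses is the product of the row $(R_\delta)$, the matrix
$M^T$ and the column $(R_\gamma)$, so its norm is at most $|R|^2\|M\|$. This gives
the second property,
\begin{equation}
\|M'\|\le sT\,\|M\| ~.
\label{second}
\end{equation}
By complex conjugation the same holds when $M$ is contracted with $\alpha,\beta$.

We also need the non-commutative Khintchine inequality in the following form. If
$Y_\rho$ are matrices of size at most $d\times d$, $y_\rho$ are independent
standard real Gaussian variables, and $Y(y)=\sum y_\rho Y_\rho$, then
\begin{equation}
\EE\,\|Y(y)\|^2\le K_d\,|Y|^2 ~,\qquad K_d=2(1+\log2d) ~.
\label{khin}
\end{equation}
It follows by integrating the bound
${\rm Prob}(\|Y(y)\|\ge x)\le2d\,e^{-x^2/2|Y|^2}$, which is Theorem 4.1.1 of
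Ref.~\cite{tropp}. We may assume that the $J$'s are finite matrices. Indeed,
given a vector $\psi$, we can compress them to the span of $\psi$ and of all
vectors $J^{(i)}_{\alpha_i}\cdots J^{(N)}_{\alpha_N}\psi$. This leaves
${\mathcal A}\psi$ unchanged and does not increase $|J^{(i)}|$. Let $d$ bound the
sizes of the $J$'s and of the $X$'s.

Split each vertex into the halves $(\alpha\beta)$ and $(\gamma\delta)$. The lines
and half-vertices form closed loops and $N/2$ open strands, which end on the
external indices. Regard the loops and strands as nodes, and the vertices as edges
between them. Every connected component contains a strand, so there is a spanning
forest with exactly one strand in each tree. By (\ref{first}), each vertex outside
the forest can be replaced by the expectation of $\overline{X(y)}\otimes X(y)$,
with its own Gaussian vector $y$.

Fix these vectors. A loop that is a leaf of the forest is a product $M$ of
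matrices, or of their transposes, contracted with one half of a forest vertex. By
(\ref{second}) we can delete the loop and put a matrix of norm at most $sT\|M\|$
in place of the other half. We repeat this until only the strands remain. They
then carry matrices whose norms have a product at most
\[
(sT)^{\#\,\mbox{\scriptsize forest vertices}}
\prod_{\mbox{\scriptsize other vertices}}\|X(y)\|^2 ~.
\]
A strand with matrix $M$ joins two families $J$ and $J'$. With one more Gaussian
vector for each strand, we replace them by $J(y)$ and $(MJ')(y)$ in their places
in the operator product, and we note that $|MJ'|\le\|M\|\,|J'|$. Taking norms and
then expectations, the Schwarz inequality and (\ref{khin}) yield
\begin{equation}
\|{\mathcal A}\|\le K_d^{\,n+N/2}\,(sT)^n\prod_i|J^{(i)}| ~.
\label{weak}
\end{equation}

The factor $K_d$ diverges with the volume, but it can be removed.\footnote{The
device is the well-known tensor power trick. Related bounds for crossing
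contractions have been obtained from H\"older and iterated Schwarz inequalities
by Buchholz~\cite{buch} and, for tensor models, in Ref.~\cite{dgr}.} The
derivation of (\ref{weak}) applies to the group $\cG^r$, with basis
$h_{\alpha_1}\otimes\cdots\otimes h_{\alpha_r}$ and with the $r$-th tensor powers
of $b$, of the line matrices and of the families $J^{(i)}$. That network equals
${\mathcal A}^{\otimes r}$. Each of the four norms that define $s$ and $T$, and
each $|J^{(i)}|$, is raised to the power $r$, whereas $K_{d^r}$ grows only linearly
in $r$. Taking the $r$-th root and letting $r\to\infty$ proves (\ref{key}).

Nothing in this proof requires all legs of the vertices to carry the same
function $b$. If they carry $\chi b$, with real functions $\chi(p)=\chi(p^{-1})$
that vary from leg to leg, (\ref{key}) holds with $(sT)^n$ replaced by
\begin{equation}
\prod_{\rm legs}\max\big(\|\chi b\|_\infty,\|\chi\tilde b\|_\infty,
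\|\chi b\|_2,\|\Delta^{-1/2}\chi b\|_2\big) ~.
\label{multi}
\end{equation}

\bigskip

We now apply (\ref{key}) to the regularized theory at finite coupling, following
the method of Refs.~\cite{riv,mr}. The quantity to be bounded is
\begin{equation}
H(\lambda)=\sum_\alpha\langle\xi_{\alpha_1}\cdots\xi_{\alpha_N}\rangle_{\rm conn}
\,J^{(1)}_{\alpha_1}\cdots J^{(N)}_{\alpha_N} ~.
\label{H}
\end{equation}
Let $S_\rho$ run over the real and imaginary parts of the symmetrized matrices
$X_\rho$. The quartic form in (\ref{finite}) is $\sum_\rho(\xi\cdot S_\rho\xi)^2$.
The tensor $\sum S_\rho\otimes S_\rho$ is the average of the eight copies of $t$
obtained by exchanging the indices within each half and by exchanging the halves.
Introduce a standard Gaussian vector $\sigma=(\sigma_\rho)$, put
$z=\sqrt{\lambda/3}$, and integrate out $\xi$ in the presence of a source
$\zeta\cdot\xi$. Up to a constant, the generating functional becomes
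$\EE\,e^{W(\sigma)}$, with
\begin{equation}
W=-\frac12{\rm Tr}\log(1-iz\,\sigma\cdot S)+\frac12\,\zeta\cdot Q\zeta ~,\qquad
Q=(1-iz\,\sigma\cdot S)^{-1} .
\end{equation}
For ${\rm Re}\,\lambda>0$ we have $|\arg z|<\pi/4$. Since $\sigma\cdot S$ is real
and symmetric, $\|Q\|\le1/\cos(\arg z)\le\sqrt2$.

The forest formula~\cite{bkar} expresses the cumulants of $W$ as sums over trees.
As a formal series in $\epsilon$ it reads
\begin{equation}
\log\EE\,e^{\epsilon W}=\sum_{n\ge0}\frac{\epsilon^{n+1}}{(n+1)!}
\sum_{\rm trees}\int_{[0,1]^n}\!dw\;\EE_w
\prod_{(ij)\in{\rm tree}}\frac{\partial}{\partial\sigma^i}\cdot
\frac{\partial}{\partial\sigma^j}\ \prod_{i=0}^nW(\sigma^i) ~.
\label{forest}
\end{equation}
The trees have $n+1$ labelled nodes and one parameter $w$ on each edge. Under
$\EE_w$ the copies $\sigma^i$ are Gaussian with covariance
$w_{ij}\delta_{\rho\rho'}$. Here $w_{ii}=1$, and for $i\ne j$ the number $w_{ij}$
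is the smallest parameter on the path from $i$ to $j$.

Take $N$ derivatives at $\zeta=0$ and contract them with the $J$'s. Since
$\partial Q/\partial\sigma_\rho=iz\,QS_\rho Q$, each term is $(-\lambda/3)^n$ times
a connected network with $n$ vertices and $\ell=2n+N/2$ lines, each line carrying
a matrix $Q$. We count these terms. A node of degree $g_i$ gives at most $g_i!$
orderings of its factors. For $n\ge1$ there are $(n-1)!/\prod(g_i-1)!$ trees with
given degrees and at most $4^{n+1}$ sequences of degrees, and $\prod g_i\le2^{n+1}$.
The $\zeta$-derivatives can be distributed in at most $2^{n+1}N!$ ways. Including
the factor $1/(n+1)!$, the total weight at order $n$ is therefore at most
$16^{n+1}N!$. This is also true for $n=0$.

Each network is a function ${\mathcal A}(z\sigma)$, bounded according to
(\ref{key}) by
\[
B_n=2^{\ell/2}(sT)^n\prod_i|J^{(i)}| ~.
\]
Gaussian integration by parts gives
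\begin{equation}
\frac{d}{d\lambda}\,\EE_w\,{\mathcal A}(z\sigma)
=\frac16\sum_{i,j}w_{ij}\,\EE_w\,(\partial_i\cdot\partial_j{\mathcal A})(z\sigma) ~.
\end{equation}
The right-hand side consists of $\ell(\ell+1)$ terms, each an average of networks
with one more vertex and two more lines. The new vertex may cross the old ones in
any way, and (\ref{key}) still applies. By iteration, the $r$-th derivative is
bounded by
\[
\Big(\frac{sT}{3}\Big)^r\frac{(\ell+2r)!}{\ell!}\,B_n
\le2^\ell\Big(\frac{16\,sT}{3}\Big)^r(r!)^2B_n ~.
\]
For $|\lambda|<\lambda_0$ the $r$-th derivative of $\lambda^n$ is at most
$r!\,2^n\lambda_0^{n-r}$. We combine these bounds by the Leibniz rule and use
$1/\lambda_0+16sT/3\le2/\lambda_0$. At $\epsilon=1$ the sum over $n$ is dominated
by a geometric series of ratio $256\,\lambda_0sT/3=256/300$. The result is
\begin{equation}
\Big\|\frac{d^rH}{d\lambda^r}\Big\|\le A\Big(\frac{2}{\lambda_0}\Big)^r(r!)^2
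\qquad({\rm Re}\,\lambda>0,\ |\lambda|<\lambda_0,\ r\ge0) ~,
\label{borel}
\end{equation}
with $A=110\cdot2^NN!\prod_i|J^{(i)}|$, for every partition.

We should check that for real $\lambda$ the series does sum to (\ref{H}). The
$\zeta$-derivatives of $\EE\,e^{\epsilon W}$ at $\zeta=0$ are entire in $\epsilon$,
because $W$ grows only logarithmically in $\sigma$. Those of its logarithm are
thus meromorphic. Their Taylor series have just been shown to have radius greater
than one, so they represent them at $\epsilon=1$, where the partition function is
positive. For complex $\lambda$ the series defines the analytic continuation of
$H$.

The Nevanlinna--Sokal theorem~\cite{sokal} concerns functions analytic in a disc
$|\lambda-\rho|<\rho$ whose Taylor remainders of order $r$ at $\lambda=0$ are
bounded there by $AB^rr!\,|\lambda|^r$. It states that such a function is the
Borel sum of its Taylor series, and so is determined by it. By Taylor's formula it
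applies to every analytic function obeying (\ref{borel}). We shall repeatedly use
the following consequence, which we call the {\it limit principle}. If a sequence
of analytic functions obeys (\ref{borel}) with a common $A$, and each Taylor
coefficient at $\lambda=0$ converges, then the functions converge. The limit obeys
(\ref{borel}) and has the limiting coefficients. Indeed, Montel's theorem provides
convergent subsequences, the bounds pass to their limits, and all these limits
have the same Taylor series.

\bigskip

To remove the regulators it is therefore enough to study single diagrams. Let
$f_i\in C_c^\infty(\cG)$, let $U$ be a continuous unitary representation of $\cG$,
and choose
\begin{equation}
J^{(i)}_\alpha=\int dp\,h_\alpha(p)\,c(p)f_i(p)\,U(p) ~,\qquad
|J^{(i)}|\le\|cf_i\|_2 ~.
\end{equation}
For a unit vector $\psi$, the number $\langle\psi,H\psi\rangle$ is the regularized
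$G_N$ evaluated on
\begin{equation}
g(p_1,\dots,p_N)=f_1(p_1)\cdots f_N(p_N)\,
\langle\psi,U(p_1\cdots p_N)\psi\rangle ~.
\label{test}
\end{equation}
The constant $A$ does not depend on $U$ or $\psi$. The Taylor coefficients are
finite sums of connected Feynman diagrams $\Gamma$, that is, of networks with the
unit matrix on each line.

Replace $b$ at the vertices by $\chi b$, where $0\le\chi\le1$ is continuous,
inversion symmetric and compactly supported. By (\ref{multi}) and (\ref{hyp}),
changing one leg at a time, the error tends to zero uniformly in the partition as
$\chi$ increases to $1$. Each vertex is now $\delta(k_1k_2k_3k_4)$ times a
non-negative continuous function of compact support. Each line is the
non-negative kernel $\sum_\alpha h_\alpha(k)h_\alpha(k')$, which vanishes unless
$k$ and $k'^{-1}$ lie in the same cell. Integrated over $k$ against a continuous
function $v$ of compact support, it tends uniformly to
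$\Delta(k')^{-1/2}v(k'^{-1})$.

Choose a spanning tree of $\Gamma$ rooted at the leg $p_N$. At each vertex, solve
the $\delta$-function for the leg that points towards the root; the Jacobian is a
product of powers of $\Delta$. Then integrate over the free ends of the tree lines,
starting from the root, and finally over one end of each remaining line. At each
step the uniform convergence just noted applies. The diagram converges to
\begin{equation}
m_\Gamma(g)=\int dp_1\cdots dp_{N-1}\prod_jdk_j\;I_\Gamma(p,k)\;
g(p_1,\dots,p_{N-1},\Omega_\Gamma^{-1}) ~.
\label{diagram}
\end{equation}
Here the $k_j$ are the loop momenta and $I_\Gamma\ge0$ is continuous, being a
product of factors $c$ and $\chi$ and of powers of $\Delta$. The conservation rule
is $\Omega_\Gamma\,p_N=1$. The word $\Omega_\Gamma$ is read off by going around the
tree, and it contains each of $p_1,\dots,p_{N-1}$, each $k_j$ and each $k_j^{-1}$
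exactly once.\footnote{This is the analogue for group-valued momenta of Filk's
contraction of a spanning tree~\cite{filk}.}

Now let $\chi$ increase to $1$. For $f_i\ge0$ and trivial $U$, monotone
convergence and (\ref{key}) give
\begin{equation}
m_\Gamma(f_1\otimes\cdots\otimes f_N)\le(sT)^n\prod_i\|cf_i\|_2 ~.
\label{mass}
\end{equation}
So $m_\Gamma$, with $\chi=1$, is a positive measure that is finite on compact
sets. Since the error above was uniform in the partition, the original diagram
converges to $m_\Gamma(g)$.

By the limit principle, the connected Green functions converge on product test
functions to the Borel sums of their Feynman series. A partition of unity and
Fourier series in local charts write any test function on $\cG^N$ as a series of
products. For this series $\sum\prod_i\|cf_i\|_2$ is bounded by finitely many
derivatives of the test function. Hence $G_N$ is a distribution, and $G_N(f)$
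obeys (\ref{borel}) for every test function $f$, with a constant depending on $f$.

The $N$-th cumulants of the smeared fields grow at most like
${\rm const}^NN!$, so their moments determine their joint laws, and these laws
converge. The limiting covariance is continuous on the nuclear space
$C_c^\infty(\cG)$, and Minlos' theorem gives a probability measure on
distributions. The $G_N$ are its cumulants and are therefore symmetric. This
proves (I). If $D>0$, the first-order coefficient of $G_4$ is not zero, so by
analyticity the measure is non-Gaussian, except possibly at isolated values of
$\lambda$.

\bigskip

It remains to examine the conservation rules on $\kappa$-Minkowski. The loop
energies cancel in $\Omega_\Gamma$, so every $m_\Gamma$ is supported on
$\sum_ip_{i,0}=0$. If a test function $f$ vanishes there, all Taylor coefficients
of $G_N(f)$ vanish, and hence $G_N(f)=0$. Energy is conserved exactly.

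As in Ref.~\cite{aa}, we call a diagram planar if it can be drawn without
crossings, respecting the cyclic order at the vertices, with all external legs on
the same face. Contracting the spanning tree does not change this property. Thus
$\Gamma$ is planar exactly when no pair $k_j,k_j^{-1}$ in $\Omega_\Gamma$ encloses
an external momentum or just one member of another pair. In that case the loop
momenta cancel, starting with the innermost pairs, and
$\Omega_\Gamma=p_{\pi(1)}\cdots p_{\pi(N-1)}$ for some permutation $\pi$.

The number of planar diagrams grows only exponentially~\cite{knn}, and a crude
count suffices. For given $\pi$, a planar diagram with $n$ unlabelled vertices is
fixed by three choices. One chooses a rooted plane ternary tree, in at most $8^n$
ways. One chooses the first leg of each vertex, in $4^n$ ways. One says whether
each of the $2n+1$ leaves is external, opens a pair or closes a pair. The weight of
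the diagram is $(-\lambda/24)^n$. By (\ref{mass}), order $n$ contributes at most
$3(12|\lambda|sT)^n\prod_i\|cf_i\|_2$. The planar series therefore converges for
$|\lambda|<1/(12sT)$, in total variation on compact sets. We call its sum
$G_N^{\rm pl}$. By (\ref{diagram}) it has the form stated in (II), and we define
$F_N$ by (\ref{split}). Planarity does not depend on the labels of the legs, so
$F_N$ is symmetric, and it is enough to prove (\ref{far}) for $P=p_1\cdots p_N$.

Consider first a single diagram. Substituting $p_N=\Omega_\Gamma^{-1}$ and using
(\ref{group}), one finds
\begin{equation}
\vec P=\overrightarrow{p_1\cdots p_{N-1}}-\vec\Omega_\Gamma ~.
\label{P}
\end{equation}
At fixed energies this is a linear combination, with scalar coefficients, of the
spatial integration variables in (\ref{diagram}). Write
$\Omega_\Gamma=A\,k_j\,B\,k_j^{-1}C$, orienting $k_j$ so that it precedes its
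inverse. The coefficient of $\vec k_j$ in $\vec\Omega_\Gamma$ is
\begin{equation}
e^{A_0/\kappa}\big(1-e^{B_0/\kappa}\big) ~,
\end{equation}
where $A_0$ and $B_0$ are the total energies of the words $A$ and $B$.

If $\Gamma$ is non-planar, then for some $j$ the energy $B_0$ is a non-zero linear
form in the independent energies. The coefficient of $\vec k_j$ then vanishes only
on a set of measure zero. If $\Gamma$ is planar with $\pi\ne{\rm id}$, some $p_i$
has different sets of predecessors in the two words in (\ref{P}). The coefficient
of $\vec p_i$ then vanishes only on a set of measure zero. In both cases the
Riemann--Lebesgue lemma at fixed energies, followed by dominated convergence,
gives
\begin{equation}
\lim_{|\vec a|\to\infty}m_\Gamma\big(fe^{i\vec a\cdot\vec P}\big)=0 ~.
\label{RL}
\end{equation}
For the remaining diagrams, the planar ones with $\pi={\rm id}$, one has
$\vec P=0$ identically.

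To pass from diagrams to the exact theory we need (\ref{borel}) uniformly in
$\vec a$. This is why operator-valued $J$'s were allowed. By (\ref{group}),
\begin{equation}
\big(U_{\vec a}(p)\psi\big)(y)=\exp\big(i\,e^{y/\kappa}\,\vec a\cdot\vec p\,\big)\,
\psi(y+p_0)
\end{equation}
is a unitary representation of $\cG$ on $L^2({\mathbb R})$. At $P_0=0$ its matrix
element in (\ref{test}) is
$\int dy\,|\psi(y)|^2\exp(ie^{y/\kappa}\vec a\cdot\vec P)$. Let
$f=f_1\otimes\cdots\otimes f_N$. Remove the regulators, and then let $|\psi|^2$
concentrate at $y=0$. The limit principle applies at both steps, the second time
by dominated convergence in each $m_\Gamma$. It produces a function that obeys
(\ref{borel}) with $A=110\cdot2^NN!\prod_i\|cf_i\|_2$ and has the same Taylor series
as $G_N(fe^{i\vec a\cdot\vec P})$. By the Nevanlinna--Sokal theorem the two
functions coincide.

This constant $A$ does not depend on $\vec a$. We can therefore use the limit
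principle once more, together with (\ref{RL}). The limiting Taylor series is the
planar one, which converges and so equals its Borel sum. Hence
\begin{equation}
\lim_{|\vec a|\to\infty}G_N\big(fe^{i\vec a\cdot\vec P}\big)=G_N^{\rm pl}(f) ~.
\label{limit}
\end{equation}
The uniform bound extends this from products to all test functions. In the sum in
(\ref{split}), the term $\pi={\rm id}$ gives $G_N^{\rm pl}(f)$ for every $\vec a$.
The other terms tend to zero, by (\ref{RL}) and absolute convergence. This proves
(\ref{far}) and completes the proof of (II).

Two consequences bear on the fuzzy conservation of Ref.~\cite{aa}. The first is
that higher orders do not cancel it. The non-planar tadpole imposes
$p_1kp_2k^{-1}=1$, that is, $p_{1,0}+p_{2,0}=0$ and
\begin{equation}
\vec p_1+e^{(p_{1,0}+k_0)/\kappa}\,\vec p_2
+\big(e^{p_{1,0}/\kappa}-1\big)\vec k=0 ~.
\end{equation}
For $p_{1,0}\ne0$ this can be solved for $\vec k$, whatever $\vec p_1$ and
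$\vec p_2$ are. Suppose $D>0$, and let $f\ge0$ be a test function that is positive
at some point with $p_{1,0}+p_{2,0}=0$. All the $m_\Gamma$ are positive, so the
first-order coefficient of $G_2(f)$ is strictly negative, and $G_2(f)$ has only
isolated zeros in $\lambda$. Countably many such $f$ suffice to detect the support.
So, for all but countably many $\lambda\in(0,\lambda_0)$, the support of the exact
propagator is the whole hyperplane $p_{1,0}+p_{2,0}=0$.

The second is that the effect disappears in the commutative limit at a fixed
ultraviolet scale, in line with the expectation of Ref.~\cite{aa}. Let
$D=D_0({\mathcal C})$, with $D_0$ a fixed continuous function of compact support.
As $\kappa\to\infty$, $s$ and $T$ stay bounded, so one $\lambda_0$ serves for all
large $\kappa$. Each integral (\ref{diagram}) runs over a bounded region and tends
to its commutative value. By the limit principle, $G_N$ tends to the Green
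function of the ordinary theory with propagator $D_0(p^2)$, which conserves
momentum. This limit does not commute with $|\vec a|\to\infty$. Already at first
order in the propagator, (\ref{limit}) retains only 16 of the 24 contractions,
however large $\kappa$ is.

\bigskip

In summary, the generating-functional approach of Ref.~\cite{aa} defines an
interacting Euclidean field theory at weak coupling on every Lie-algebra
space-time, under the assumption (\ref{hyp}). Integrability of the propagator,
which was known to control one loop~\cite{hersent}, turns out to control the whole
theory. On $\kappa$-Minkowski the structure found in Ref.~\cite{aa} at first order
for $N=2$ and $N=4$ is the lowest term of the exact decomposition (\ref{split}),
valid for all $N$. Cyclic rotations of an ordering impose the same constraint, so
the 24 orderings of the four-point function give six distinct rules. The
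violation of these rules by the non-planar sector is a property of the exact
theory and singles out the world-line $\vec x=0$. Far from that line, in the sense
of (\ref{far}), the deformed conservation rules are restored. This is reminiscent
of the dominance of planar diagrams at large $\theta_{\mu\nu}$~\cite{mvs} and of
the position-dependent non-planar effects found perturbatively in
Ref.~\cite{rs}, with $\vec x/\kappa$ in the role of $\theta_{m0}$.

These results have limits. They require $\lambda sT<1/100$. They do not cover the
propagator $1/({\mathcal C}+m^2)$ in four dimensions, nor (\ref{kg}) with
$\eta=0$, since the tadpole then diverges and counterterms are needed. For
$\eta=1/2$ we do not claim that the action is invariant under deformed boosts. We
have not obtained a rate of decay in (\ref{far}), and we have not addressed the
continuation to real time, both of which a comparison with observations would
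require.

\end{document}
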